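\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The growing modes of charged de Sitter black holes\\ via conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work shows that highly charged Reissner--Nordstr\"om--de Sitter black holes can be unstable in spacetime dimensions $D\ge6$, and Dias and Santos proposed that all the extremal ones are. We settle this question by counting the conjugate points of the gravitational master equation at zero frequency. For an extremal black hole the number of growing modes in each multipole is $0$, $1$ or $\infty$, and we give an explicit algebraic rule that decides which. The proposal turns out to be true for every $D\ge7$ and false for $D=6$, where instability occurs exactly when $|18\Lambda r_+^2-41|<4\sqrt{10}$. We also prove that the multipole $\ell$ is unstable for some subextremal black hole if and only if $2\le\ell\le(D-2)/2$, find the exact range of horizon radii at which this happens, and count the growing modes near the maximal charge. No computer assistance is needed.
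\end{abstract}

\section{Introduction}

A stationary black hole can only be the final state of an evolution if it is stable, and the first test of stability is whether the linearized field equations have exponentially growing solutions. For a static, spherically symmetric black hole this is a question about the negative eigenvalues of a family of Schr\"odinger operators on the line. One would like to know for which parameters there are such eigenvalues, and how many there are.

Sturm--Liouville theory trades this question for one about a single solution. Take the zero energy solution that is well behaved at one end of the line. Its zeros are called conjugate points, and there are as many of them as there are negative eigenvalues. The principle extends to systems through the Maslov index \cite{BCJ}. Beck and Jaquette \cite{BJ} made it into a method of proof for the stability and instability of fronts in reaction-diffusion systems. They work only at spectral parameter zero, control the two ends by comparison with exactly solvable limiting equations, and certify the count on the remaining window. We take up the counting of conjugate points in a different setting.

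The setting is the Reissner--Nordstr\"om--de Sitter (RNdS) family in $D$ spacetime dimensions. Kodama and Ishibashi \cite{KI} reduced its perturbations to master equations and excluded growing modes for $D=4,5$; see also \cite{IK}. Konoplya and Zhidenko \cite{KZ09,KZ14} then found numerically that for $D\ge7$ there are unstable black holes. This was confirmed in \cite{CLM} and studied in an expansion in $1/D$ in \cite{Tanabe}.

The work closest to ours is that of Dias and Santos \cite{DS}. They observed that in the $AdS_2$ throat of an extremal black hole the master field has an effective mass, and that for $D\ge6$ this mass can violate the Breitenlohner--Freedman (BF) bound. Such a violation signals instability by the criterion of Durkee and Reall \cite{DR}, established for $\Lambda\le0$ in \cite{HI}. However, they also found growing modes numerically where the bound holds. They concluded that \emph{every} extremal RNdS black hole with $D\ge6$ is unstable, noting that the evidence for $D=6$ is much weaker \cite[\S1, \S4.2]{DS}. The throat cannot decide this, since it gives no conclusion when the bound holds. Numerical computation is also difficult, because the growth rates can be extremely small. As far as we know, the question has remained open, as has that of which multipoles can be unstable in a given dimension.

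The goal of this paper is to answer both questions in all dimensions. Write $D=n+2$ and consider
\[
g=-f\rmd t^2+\frac{\rmd r^2}{f}+r^2\rmd\Omega_n^2,\qquad f=1-\frac{2M}{r^{n-1}}+\frac{Q^2}{r^{2n-2}}-\lambda r^2,\qquad\lambda=\frac{2\Lambda}{n(n+1)}.
\]
\begin{Hypothesis}\label{H}
Throughout, the following hold.

(H1) $n\ge4$ and $\Lambda>0$.

(H2) There are $0<r_+<r_c$ such that $f(r_+)=f(r_c)=0$ and $f>0$ on $(r_+,r_c)$.
\end{Hypothesis}
We describe the black hole by its size $a$ and its charge deficit $\eps$:
\begin{equation}\label{E:par}
a=1-\frac{2\Lambda r_+^2}{(n-1)^2},\qquad j=\frac{1+(n-1)a}{n},\qquad\eps=j-\frac{Q^2}{r_+^{2n-2}}.
\end{equation}
By Lemma \ref{L:p} below, (H2) allows two cases. The \emph{subextremal} black holes have $-\frac1{n-1}<a<1$ and $0<\eps\le j$. The \emph{extremal} ones have $0<a<1$ and $\eps=0$. If $a\le0$, the two horizons merge as $\eps\to0$; this is the charged Nariai limit. By scaling we take $r_+=1$.

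For an integer $\ell\ge2$ set
\begin{gather*}
k^2=\ell(\ell+n-1),\qquad m=k^2-n,\qquad q=\frac{k^2}{(n-1)^2},\\
\xi=\frac{(n+1)M+\sqrt{(n+1)^2M^2+4mQ^2}}{2},\qquad H=m+\frac{n\xi}{r^{n-1}},\qquad u=\frac{(n-1)m}{H}.
\end{gather*}

\begin{Theorem}\label{T:KI}\cite[\S\S3--6]{KI}.
Up to gauge and changes of the black hole parameters, the linearized Einstein--Maxwell equations reduce to decoupled wave equations for gauge invariant master variables. Those of tensor type, those of vector type, and the scalar type variable $\Phi_+$ have no growing modes. For each spherical harmonic of degree $\ell\ge2$, the remaining variable $\Phi_-$ solves $\partial_t^2\Phi_-+\cA_\ell\Phi_-=0$. Here $\cA_\ell=-\partial_{r_*}^2+V$, $\rmd r_*=\rmd r/f$, and
\begin{equation}\label{E:V}
\frac{r^2V}{f}=\frac{k^2}{n}(2u-n+2)+f\Big[2u^2-2(n-1)u+\frac{n(n-2)}4\Big]+\Big(\frac n2-u\Big)rf'.
\end{equation}
\end{Theorem}
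Remark \ref{R:V} matches \eqref{E:V} with the longer formula in the literature. The potential is bounded and tends to zero as $r_*\to\pm\infty$, so the negative spectrum of $\cA_\ell$ on $L^2(\R)$ is discrete. An eigenvalue $-\sigma^2$ gives a mode $e^{\sigma t}\phi(r)$ that is ingoing at $r_+$ and outgoing at $r_c$, and all growing modes arise in this way. Let $N_\ell$ be the number of negative eigenvalues. We call the black hole \emph{unstable} if some $N_\ell$ is nonzero, and \emph{mode stable} otherwise.

Our results are stated in terms of
\begin{equation}\label{E:mu}
\mu=q+a-\sqrt{a^2+4jq},\qquad a_\pm=\frac{4}{9n}\Big[(3n-8)q\pm2\sqrt{q\big(9n-4(3n-4)q\big)}\Big].
\end{equation}
The numbers $a_\pm$ are real exactly when $\ell\le n/2$. In that case $0<a_+\le1$, with $a_+=1$ only for $\ell=(n-1)/2$ (Lemma \ref{L:roots}). For an extremal black hole $\mu/a$ is the squared effective mass in the throat, and the BF bound $\mu/a\ge-1/4$ fails exactly when $a_-<a<a_+$.

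\begin{Theorem}\label{T:ext}
Consider an extremal black hole. If $\ell>n/2$, then $N_\ell=0$. If $2\le\ell\le n/2$, then
\[
N_\ell=\begin{cases}0,&a\le a_-,\\ \infty,&a_-<a<a_+,\\ 1,&a\ge a_+\text{ and }\ell<(n-1)/2,\\ 0,&a\ge a_+\text{ and }\ell=n/2.\end{cases}
\]
\end{Theorem}

For $2\le\ell\le n/2$ define
\[
a_*=\begin{cases}a_-,&nq\ge4,\\ \dfrac{nq-4}{2(n-2)},&nq<4,\end{cases}\qquad\qquad a^*=\begin{cases}a_+,&\ell=n/2,\\1,&\ell<n/2.\end{cases}
\]

\begin{Theorem}\label{T:sub}
Consider subextremal black holes with a given value of $a$.
\begin{enumerate}
\item[(i)] If $\ell>n/2$, then $N_\ell=0$ for every charge.
\item[(ii)] If $2\le\ell\le n/2$, then $N_\ell\ge1$ for some charge if and only if $a_*<a<a^*$. This interval is never empty.
\item[(iii)] If $a>0$ and $a_-<a<a_+$, then, with $\nu=\sqrt{-\mu/a-1/4}$,
\[
N_\ell=\frac\nu\pi\log\frac1\eps+O(1)\qquad\text{as }\eps\to0.
\]
\item[(iv)] If $\ell<(n-1)/2$ and $a\ge a_+$, then $N_\ell\le1$ for every charge, and $N_\ell=1$ for small $\eps$.
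\item[(v)] If $a<0$ and $\mu/a$ is not of the form $i(i+1)$ with $i\in\{0,1,\dots\}$, then for small $\eps$, $N_\ell$ is the number of integers $i\ge0$ with $i(i+1)<\mu/a$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C}
For $D\ge7$ every extremal RNdS black hole is unstable. For $D=6$ an extremal black hole is unstable if and only if
\begin{equation}\label{E:six}
|18\Lambda r_+^2-41|<4\sqrt{10},
\end{equation}
whereas extremal black holes exist for $0<18\Lambda r_+^2<81$. When \eqref{E:six} fails, the six-dimensional black holes of radius $r_+$ are mode stable for every charge.
\end{Corollary}

The case $N_\ell=\infty$ makes the prediction of \cite{DS} rigorous and needs only a classical oscillation argument. The main new content is the exact count where the BF bound holds, which depends on the whole exterior region. In particular, the instability that the throat misses consists of exactly one growing mode for each harmonic concerned.

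Two features distinguish our problem from that of \cite{BJ}. First, zero is the edge of the essential spectrum, so there are no exponential dichotomies and conjugate points can accumulate at one end. Second, we want all dimensions and parameters at once, so we certify the count with explicit comparison functions instead of interval arithmetic. Comparison arguments of Riccati type are known in this subject as $S$-deformations \cite{KI}. Their relation to the zeros of zero energy solutions is discussed in \cite{KT}.

In \S\ref{S:window} we derive the zero frequency equation and analyze its two ends. In \S\ref{S:count} we count conjugate points when the BF bound holds. In \S\ref{S:bh} we assemble the proofs of the main results and compare them with the numerical ones. Some open questions are listed in \S\ref{S:future}.

\section{Determination of the Counting Window}\label{S:window}

\subsection{The zero frequency equation}

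Let
\[
x=r^{n-1}-1,\qquad\gamma=\frac2{n-1}<1,\qquad p(x)=(1+x)^2f.
\]
From now on primes denote derivatives in $x$, except in $rf'$ or where stated.

\begin{Lemma}\label{L:p}
We have $p=\eps x+x^2F(x)$, where
\[
F=a-\Delta,\qquad\Delta(x)=2(1-a)\int_0^1(1-\tau)\big[(1+\tau x)^\gamma-1\big]\rmd\tau.
\]
The function $\Delta$ is strictly increasing and unbounded, and
\begin{equation}\label{E:Delta}
0\le x\Delta'(x)\le\Delta(x)\le\tfrac13\gamma(1-a)x,\qquad x\ge0.
\end{equation}
Hypothesis (H2) holds if and only if $\eps>0$, or $\eps=0$ and $a>0$. In these cases $M>0$, and $p$ has exactly one positive zero $x_c$, which is simple.
\end{Lemma}

\begin{proof}
We have $p=(1+x)^2-2M(1+x)+Q^2-\lambda(1+x)^{2+\gamma}$, and $f(1)=0$ gives $2M=1+Q^2-\lambda$. By \eqref{E:par}, $1-a=\frac12\lambda(1+\gamma)(2+\gamma)$ and $j=1-(1+\gamma)\lambda$. Hence
\[
p(0)=0,\qquad p'(0)=\eps,\qquad p''=2-2(1-a)(1+x)^\gamma,
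\]
and Taylor's formula gives the expression for $p$. The function $\Delta$ is concave with $\Delta(0)=0$ and $\Delta'(0)=\gamma(1-a)/3$, which gives \eqref{E:Delta}. The stated conditions are those for $p$ to be positive for small $x>0$. They imply $j>0$, so $\lambda<1$ and $M>0$. Since $p'$ is strictly concave and tends to $-\infty$, it changes sign exactly once on $(0,\infty)$, and the last claim follows.
\end{proof}

For $a>0$ we write $x_e$ for the zero of $F$. Thus $x_c\ge x_e$, with equality at extremality. Next define
\begin{gather}
L=\frac m{n\xi},\qquad w(x)=\frac1{(1+L(1+x))^2},\qquad v(x)=\frac{L(1+x)}{1+L(1+x)},\nonumber\\
W(x)=\frac qn\big[2(n-1)v-(n-2)\big]=\frac qn\,\frac{nL(1+x)-(n-2)}{1+L(1+x)},\label{E:W}
\end{gather}
and the quadratic form
\[
\cE[\psi]=\int_0^{x_c}w\big(p\psi'^2+W\psi^2\big)\rmd x,\qquad\psi\in\cH=\Big\{\psi\in H^1_{\rm loc}:\int_0^{x_c}(p\psi'^2+\psi^2)\rmd x<\infty\Big\}.
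\]
The index of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. The substitution in the next proof is taken from \cite[\S6]{KI}.

\begin{Lemma}\label{L:form}
$N_\ell$ equals the index of $\cE$ on $C_c^\infty(0,x_c)$, and also its index on $\cH$.
\end{Lemma}

\begin{proof}
By the min-max principle, $N_\ell$ is the index of $\langle\cA_\ell\phi,\phi\rangle$ on $C_c^\infty$. Put $\phi=\psi/h$ with $h=r^{n/2-1}H$. Then $rh_r/h=u-n/2$ and $ru_r=u(n-1-u)$, so
\[
r^2h\,\partial_r\big(f\partial_rh^{-1}\big)=f\Big[2u^2-2(n-1)u+\frac{n(n-2)}4\Big]+\Big(\frac n2-u\Big)rf'.
\]
Integrating by parts and using \eqref{E:V}, we obtain
\[
\langle\cA_\ell\phi,\phi\rangle=\int_1^{r_c}h^{-2}\Big[f\psi_r^2+\frac{k^2}{nr^2}(2u-n+2)\psi^2\Big]\rmd r=\frac{n-1}{n^2\xi^2}\,\cE[\psi].
\]
The last step uses $u=(n-1)v$, $H^{-2}=(1+x)^2w/(n\xi)^2$ and $\rmd x=(n-1)r^{n-2}\rmd r$.

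The form $\cE$ is continuous on $\cH$, and bounded functions are dense in $\cH$ by truncation. Since $\int\rmd x/p$ diverges at both ends, there are compactly supported cutoffs $\chi_i\to1$ with $0\le\chi_i\le1$ and $\int p\chi_i'^2\to0$. Hence $C_c^\infty$ is dense in $\cH$, and the two indices agree.
\end{proof}

\begin{Remark}\label{R:V}\rm
In \cite[(5.61)--(5.63)]{KI}, reproduced in \cite[(7)--(9)]{KZ08}, the potential is written as $fU_-/(64r^2H^2)$. There $U_-$ is a polynomial in $X=2M/r^{n-1}$ and $\lambda r^2$, involving the constant $\delta$ defined by $\xi=(n+1)(1+m\delta)M$. With $\eta=\xi/r^{n-1}$, formula \eqref{E:V} reads
\begin{align*}
\frac{r^2H^2V}{f}={}&(m+n)\big(m^2+2m\eta-n(n-2)\eta^2\big)+\frac{rf'}2\big(n^3\eta^2+2nm\eta-(n-2)m^2\big)\\
&+\frac{nf}4\big(n^2(n-2)\eta^2-2(3n^2-6n+4)m\eta+(n-2)m^2\big).
\end{align*}
Substituting $\eta=\frac12(n+1)(1+m\delta)X$ and $Q^2/r^{2n-2}=\frac14(n+1)^2\delta(1+m\delta)X^2$ gives $U_-/64$ term by term.
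\end{Remark}

The zero frequency equation is
\begin{equation}\label{E:ode}
(wp\psi')'=wW\psi,\qquad0<x<x_c.
\end{equation}
The point $x_c$ is a regular singular point with exponents $0,0$. So there is a unique solution $\psi_c$ that is analytic at $x_c$ with $\psi_c(x_c)=1$. A \emph{conjugate point} is a zero of $\psi_c$ in $(0,x_c)$. The following is the classical oscillation theorem. We include a proof because both endpoints are singular.

\begin{Lemma}\label{L:count}
$N_\ell$ equals the number of conjugate points, finite or infinite.
\end{Lemma}

\begin{proof}
Suppose there are exactly $s<\infty$ conjugate points. If $\psi\in C_c^\infty$ vanishes at all of them, then $\cE[\psi]=\int wp\psi_c^2((\psi/\psi_c)')^2\ge0$. Hence $N_\ell\le s$.

Conversely, let $y_1>\dots>y_s$ be the $s$ largest conjugate points, and let $y_0=x_c$. Let $\psi_i\in\cH$ equal $\psi_c$ on $[y_i,y_{i-1}]$ and zero elsewhere. Choose $\chi_l\in C_c^\infty$ with $\chi_l(y_i)=\delta_{il}$ for $1\le i,l\le s$. By \eqref{E:ode}, the associated bilinear form satisfies $\cE(\psi_i,\psi_l)=0$ and
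\[
B_{il}:=\cE(\psi_i,\chi_l)=\big[wp\psi_c'\chi_l\big]_{y_i}^{y_{i-1}}.
\]
The matrix $B$ is triangular with nonzero diagonal. On the span of the $\psi_i$ and $\chi_l$ the form has matrix $\left(\begin{smallmatrix}0&B\\B^T&C\end{smallmatrix}\right)$, which has $s$ negative eigenvalues. Hence $N_\ell\ge s$.
\end{proof}

We will compare each black hole with the limit $\eps=0$ at the same $a$. A subscript $0$ on $L,w,v,W,p$ denotes this limit. These quantities make sense for either sign of $a$. Put
\begin{equation}\label{E:bc}
b=\frac{1+nL_0}{n-1},\qquad c=\frac{1+njL_0}{1+nL_0},\qquad\beta=\gamma(1-a)(1+L_0),\qquad z=\frac{L_0x}{1+L_0}.
\end{equation}

\begin{Lemma}\label{L:alg}
At fixed $a$, $L$ is a smooth increasing function of $\eps\in[0,j]$. In particular $v\ge v_0$ and $W\ge W_0$. Moreover,
\begin{gather}
\frac{k^2}n=(1+L_0)(1+njL_0),\qquad L_0>\frac{\ell-1}n,\qquad\lim_{a\to1}L_0=\frac{\ell-1}n,\label{E:L0}\\
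W_0=bc\Big(b-1+\frac{2z}{1+z}\Big),\qquad W_0(0)=bc(b-1)=\mu,\label{E:W0}\\
2bc=2ab+\beta,\qquad c>a,\qquad\Delta\le\frac{\beta z}{3L_0}.\label{E:beta}
\end{gather}
\end{Lemma}

\begin{proof}
At fixed $a$, both $M>0$ and $\xi$ increase smoothly with $Q^2=j-\eps$. This gives the first claim. At $\eps=0$ we have $(n+1)M=1+nj$, so $\xi^2-(1+nj)\xi-mj=0$. Substituting $m=nL_0\xi$ gives $\xi=1+nj(1+L_0)$, and then $k^2/n=1+L_0\xi$ is the identity in \eqref{E:L0}. For $j=1$ its positive root is $(\ell-1)/n$. Since $j<1$ and $j\to1$ as $a\to1$, the rest of \eqref{E:L0} follows.

Next, $v_0=1-1/((1+L_0)(1+z))$, and \eqref{E:L0} gives
\begin{equation}\label{E:qbc}
\frac{(n-1)q}{n}=bc(1+L_0).
\end{equation}
Inserting these in \eqref{E:W} gives the formula for $W_0$. Solving the quadratic in \eqref{E:L0}, with $nj-1=(n-1)a$, we get
\[
\frac{2(1+njL_0)}{n-1}=\sqrt{a^2+4jq}-a.
\]
Hence $W_0(0)=q-2(1+njL_0)/(n-1)=\mu$. Finally, $c-a=(1-a)(1+L_0)/(1+nL_0)$, which together with \eqref{E:Delta} gives \eqref{E:beta}.
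\end{proof}

\subsection{The cosmological end}

By \eqref{E:W}, $W$ is increasing and changes sign at
\begin{equation}\label{E:xstar}
x_*=\frac{n-2}{nL}-1.
\end{equation}
This gives an explicit edge for the window in which conjugate points can occur.

\begin{Proposition}\label{P:right}
There are no conjugate points with $x\ge x_*$. In particular, if $\mu\ge0$, then $N_\ell=0$ for every charge.
\end{Proposition}

\begin{proof}
We have $wp\psi_c'=-\int_x^{x_c}wW\psi_c$. As $x$ decreases from $x_c$, it follows that $\psi_c\ge1$ for as long as $W\ge0$. If $\mu\ge0$, then $W\ge W_0\ge\mu\ge0$ everywhere.
\end{proof}

\subsection{The event horizon end}

For $a>0$ and $\eps\ll x\ll1$, equation \eqref{E:ode} is close to the Euler equation $(ax^2\psi')'=\mu\psi$. This is the static Klein--Gordon equation in $AdS_2$, and it oscillates exactly when the BF bound fails.

\begin{Proposition}\label{P:throat}
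Let $a>0$ and $\mu+a/4<0$, and put $\nu=\sqrt{-\mu/a-1/4}$. Then $N_\ell=\infty$ for $\eps=0$, and $N_\ell=\frac\nu\pi\log\frac1\eps+O(1)$ as $\eps\to0$.
\end{Proposition}

\begin{proof}
Fix $x_1\in(0,1)$ with $F(x_1)\ge a/2$. All constants below are independent of small $\eps\ge0$. For $\eps\le x\le x_1$ with $x>0$, Lemmas \ref{L:p} and \ref{L:alg} give
\[
\alpha_1:=\frac{aw(0)x^2}{wp}=1+O\Big(x+\frac\eps x\Big),\qquad\alpha_2:=\frac{wW}{aw(0)}=\frac\mu a+O(x+\eps).
\]
Set $U_1=x^{1/2}\psi_c$ and $U_2=\frac12U_1+x^{3/2}\psi_c'/\alpha_1$. By \eqref{E:ode},
\[
xU_1'=\tfrac12U_1+\alpha_1\big(U_2-\tfrac12U_1\big),\qquad x\big(U_2-\tfrac12U_1\big)'=-\tfrac12\big(U_2-\tfrac12U_1\big)+\alpha_2U_1.
\]
Up to coefficients of size $O(x+\eps/x)$, this is the system $xU_1'=U_2$, $xU_2'=-\nu^2U_1$. Introduce Pr\"ufer coordinates $\nu U_1=\rho\sin\theta$, $U_2=\rho\cos\theta$. Then
\[
x\theta'=\nu+O(x+\eps/x),
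\]
and $x\theta'=\nu\alpha_1>0$ at the zeros of $U_1$. For $\eps\le y\le x_1$ with $y>0$ we have $\int_y^{x_1}(x+\eps/x)\rmd x/x\le2$. So $[y,x_1]$ contains $\frac\nu\pi\log(x_1/y)+O(1)$ conjugate points. If $\eps=0$, let $y\to0$. If $\eps>0$, take $y=\eps$.

It remains to bound the number of conjugate points in $(0,\eps)$ and in $(x_1,x_c)$. We have $wW\ge-C$ everywhere. On the first interval $wp\ge\eps x/C$. On the second $wp\ge(x_c-x)/C$, because $x_c$ is a simple zero that depends continuously on $\eps$. By the Sturm--Picone comparison theorem \cite[Ch.~XI]{Hartman}, between two conjugate points in these intervals lies a zero of $J_0(2C\sqrt{x/\eps})$ or of $J_0(2C\sqrt{x_c-x})$, respectively, where $J_0$ is the Bessel function. These have a bounded number of zeros there. Lemma \ref{L:count} completes the proof.
\end{proof}

When $a\le0$ there is no throat, and the whole interval shrinks as $\eps\to0$.

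\begin{Proposition}\label{P:Nariai}
If $a\le0$ and $\mu<0$, then $N_\ell\ge1$ for small $\eps>0$. If $a<0$, then statement (v) of Theorem \ref{T:sub} holds.
\end{Proposition}

\begin{proof}
We have $\eps=-x_cF(x_c)\ge x_c\Delta(x_c)$, so $x_c\to0$ as $\eps\to0$. Therefore $W\to\mu$ and $w/w(0)\to1$ uniformly on $[0,x_c]$. If $\mu<0$, then $\cE[1]<0$ for small $\eps$, and $1\in\cH$.

If $a<0$, the mean value theorem gives $p=x\big(xF(x)-x_cF(x_c)\big)=(|a|+o(1))x(x_c-x)$. With $x=x_c\zeta$, the form $\cE/(w(0)x_c)$ thus lies between two forms
\[
\int_0^1\big[(|a|\pm o(1))\zeta(1-\zeta)\psi_\zeta^2+(\mu\pm o(1))\psi^2\big]\rmd\zeta.
\]
The Legendre form $\int\zeta(1-\zeta)\psi_\zeta^2$ has the simple eigenvalues $i(i+1)$, $i\ge0$. For small $\eps$, the index of both forms is therefore the number of $i$ with $|a|i(i+1)+\mu<0$.
\end{proof}

\section{Counting Conjugate Points}\label{S:count}

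In this section $0<a<1$. By \eqref{E:W0}, the BF bound reads
\begin{equation}\label{E:BF}
\mu+\frac a4=\frac a4-bc(1-b)\ge0.
\end{equation}
Since $c>a$, it fails when $b=1/2$. So it can hold in two distinct ways, with $b>1/2$ or with $b<1/2$. We will see that at extremality there is no conjugate point in the first case and exactly one in the second.

\subsection{No conjugate points}

\begin{Proposition}\label{P:zero}
Assume \eqref{E:BF}, $b>1/2$ and $L_0\ge1/4$. Then $N_\ell=0$ for all $\eps\in[0,j]$.
\end{Proposition}

\begin{proof}
Note that $w'/w=-2v/(1+x)$. For a Lipschitz function $S$ and $\psi\in C_c^\infty$, integration by parts gives
\[
\cE[\psi]=\int_0^{x_c}w\Big[p\Big(\psi'-\frac Sp\psi\Big)^2+\cR\psi^2\Big]\rmd x,\qquad\cR=W-S'-\frac{S^2}p+\frac{2vS}{1+x}.
\]
It suffices to find $S$ with $\cR\ge0$. We take $S=-xF/2$ for $x\le x_e$, and $S=0$ for $x\ge x_e$.

First let $\eps=0$ and write $\cR_0$ for the corresponding function on $[0,x_e]$. Since $p_0=x^2F$ and $xv_0/(1+x)=z/(1+z)$,
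\begin{align}
\cR_0&=W_0+\frac F4+\frac{xF'}2-\frac{zF}{1+z}\label{E:R0}\\
&=\mu+\frac a4+(2bc-a)\frac z{1+z}+\Delta\Big(\frac z{1+z}-\frac14\Big)-\frac{x\Delta'}2.\nonumber
\end{align}
By \eqref{E:Delta} and \eqref{E:beta}, the last two terms are bounded below by
\[
\frac{(z-3)\Delta}{4(1+z)}\ge-\frac{3\Delta}{4(1+z)}\ge-\frac\beta{4L_0}\,\frac z{1+z}.
\]
Using $2bc=2ab+\beta$, we conclude that
\[
\cR_0\ge\mu+\frac a4+\frac z{1+z}\Big[a(2b-1)+\beta\Big(1-\frac1{4L_0}\Big)\Big]\ge0.
\]

Now let $\eps>0$. On $(0,x_e)$,
\[
\cR-\cR_0=S^2\Big(\frac1{p_0}-\frac1p\Big)+2(v-v_0)\Big(\frac{(n-1)q}n+\frac S{1+x}\Big).
\]
Here $p\ge p_0>0$ and $v\ge v_0$. Also $|S|/(1+x)\le a/2$, while $(n-1)q/n\ge bc\ge a/2$ by \eqref{E:qbc}. Hence $\cR\ge0$ on this interval. Evaluating \eqref{E:R0} at $x_e$ gives $W_0(x_e)\ge-x_eF'(x_e)/2>0$. So on $(x_e,x_c)$ we have $\cR=W\ge W_0(x_e)>0$.
\end{proof}

\subsection{At least one conjugate point}

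\begin{Proposition}\label{P:atleast}
If $b<1/2$, then $N_\ell\ge1$ for $\eps=0$ and for all small $\eps>0$.
\end{Proposition}

\begin{proof}
Let $\eps=0$ and $\psi=x^{-b}$. This function belongs to $\cH$, because $b<1/2$ and $p_0=O(x^2)$. Since $xw_0'/w_0=-2z/(1+z)$, \eqref{E:W0} gives
\begin{equation}\label{E:exact}
(cw_0x^2\psi')'=w_0W_0\psi.
\end{equation}
As $F\le a<c$, it follows that
\[
\cE[\psi]\le\int_0^{x_e}w_0\big(cx^2\psi'^2+W_0\psi^2\big)\rmd x=\big[cw_0x^2\psi\psi'\big]_0^{x_e}=-bc\,w_0(x_e)\,x_e^{1-2b}<0.
\]
By Lemma \ref{L:form}, some function in $C_c^\infty(0,x_e)$ has negative energy. Its energy depends continuously on $\eps$, and so remains negative for small $\eps>0$.
\end{proof}

\begin{Remark}\rm
Formally setting $a=1$ gives the asymptotically flat extremal black hole. Then $F\equiv c=1$ and $b=\ell/(n-1)$, and \eqref{E:exact} says that $x^{-b}$ is an exact static perturbation. The proof shows that when $b<1/2$, an arbitrarily small positive $\Lambda$ makes the energy of such a perturbation negative. This is reminiscent of the solutions of \cite{KastorTraschen}, in which the cosmological constant drives charged black holes apart. We make no use of this analogy.
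\end{Remark}

\subsection{At most one conjugate point}

To bound the count from above, we show that on the window $(0,x_*)$ the form $\cE$ dominates a model form with no dependence on $n$, $\ell$ or $a$ except through its weight.

\begin{Lemma}\label{L:window}
Assume \eqref{E:BF} and $b<1/2$. Let $x_0>0$ be the zero of $W_0$. Then $F(x)>a(1-x/x_0)$ for $0<x\le x_0$.
\end{Lemma}

\begin{proof}
By \eqref{E:W0}, $x_0$ corresponds to $z_0=(1-b)/(1+b)$. By \eqref{E:beta}, it suffices to prove that
\[
K:=\frac{\beta z_0}{3aL_0}<1.
\]
Note that $L_0<b<1/2$.

Suppose $L_0\ge1/10$. Since $bc=ab+\beta/2$, \eqref{E:BF} is equivalent to $\beta/a\le(1-2b)^2/(2(1-b))$. Therefore
\[
K\le\frac{(1-2b)^2}{6L_0(1+b)}\le\frac{(1-2L_0)^2}{6L_0(1+L_0)}\le\frac{64}{66}.
\]

Suppose $L_0\le1/10$. As $k^2/n>2$, \eqref{E:L0} gives
\[
(n-1)aL_0(1+L_0)=\frac{k^2}n-(1+L_0)^2>0.79.
\]
Hence $\beta/a<2L_0(1+L_0)^2/0.79$. Since $z_0<(1-L_0)/(1+L_0)$, we get $K<2(1-L_0^2)/2.37<1$.
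\end{proof}

\begin{Proposition}\label{P:atmost}
Assume \eqref{E:BF} and $b<1/2$. Then $N_\ell\le1$ for all $\eps\in[0,j]$.
\end{Proposition}

\begin{proof}
By Proposition \ref{P:right} we may assume $x_*>0$. Since $W\ge W_0$, we have $x_*\le x_0$, and $x_0<x_c$ by Lemma \ref{L:window}. Put $\zeta=x/x_*$. For $0<\zeta<1$, Lemma \ref{L:window}, \eqref{E:W} and the inequality $W(0)\ge\mu\ge-a/4$ give
\[
p\ge ax^2(1-\zeta),\qquad W=W(0)\frac{(1+L)(1-\zeta)}{1+L(1+x)}\ge-\frac a4(1-\zeta).
\]
For $\zeta\ge1$ we have $W\ge0$. For the rest of the proof primes denote derivatives in $\zeta$. We obtain
\begin{equation}\label{E:model}
\cE[\psi]\ge ax_*\int_0^1w\Big[\hat p\,\psi'^2-\frac{1-\zeta}4\psi^2\Big]\rmd\zeta,\qquad\hat p=\zeta^2(1-\zeta).
\end{equation}
By \eqref{E:xstar}, $Lx_*<1$, so $0\le-w'/w\le2$.

We claim that the right side of \eqref{E:model} is nonnegative for every $\psi\in C_c^\infty$ that vanishes at $\zeta=1/9$. This is a single linear condition, so the claim implies the result. On each of the intervals $(0,1/9)$ and $(1/9,1)$ we use Picone's identity
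\[
w\hat p\,\psi'^2=w\hat p\,G^2\Big(\Big(\frac\psi G\Big)'\Big)^2+\Big(\frac{w\hat p\,G'\psi^2}G\Big)'-\frac{(w\hat p\,G')'}G\psi^2,
\]
where $G$ is positive on the interval and has a simple zero at $1/9$. All boundary terms vanish, since $\psi=0$ near $0$, $\psi^2/G\to0$ at $1/9$, and $\hat p(1)=0$. So it suffices that
\[
T:=-(\hat pG')'-\frac{w'}w\hat pG'-\frac{1-\zeta}4G\ge0.
\]

On $(0,1/9)$ take $G=\zeta^{-1/2}(1-9\zeta)$. Then $\hat pG'=-\frac12\zeta^{1/2}(1-\zeta)(1+9\zeta)<0$, and
\[
\zeta^{1/2}T\ge\Big(\frac14+6\zeta-\frac{45}4\zeta^2\Big)-\zeta(1+9\zeta)-\frac{1-9\zeta}4=\frac\zeta4(29-81\zeta)>0.
\]
On $(1/9,1)$ take $G=9-1/\zeta$. Then $\hat pG'=1-\zeta>0$, and
\[
T\ge1-\frac14\Big(10-9\zeta-\frac1\zeta\Big)=\frac{(3\zeta-1)^2}{4\zeta}\ge0.\qedhere
\]
\end{proof}

\section{(Un)stable Black Holes in de Sitter Space}\label{S:bh}

It remains to find where the hypotheses of the preceding propositions hold. Define
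\[
P(a)=\Big(q+\frac{5a}4\Big)^2-a^2-4jq=\frac9{16}a^2-\frac{3n-8}{2n}qa+q\Big(q-\frac4n\Big).
\]
By \eqref{E:mu}, for $a\ge0$ the number $\mu+a/4$ has the same sign as $P(a)$. The roots of $P$ are $a_\pm$.

\begin{Lemma}\label{L:roots}
If $\ell>n/2$, then $P>0$ on $\R$. If $2\le\ell\le n/2$, then $a_-<a_+$ and $0<a_+\le1$, with $a_+=1$ if and only if $\ell=(n-1)/2$. In this range of $\ell$, $a_-$ has the same sign as $nq-4$.
\end{Lemma}

\begin{proof}
The discriminant of $P$ has the sign of $9n(n-1)^2-4(3n-4)k^2$. This expression decreases in $\ell$. It equals $n>0$ at $\ell=n/2$, and equals $-12n^2+20n-4<0$ at $\ell=(n+1)/2$. For $\ell\le n/2$ the minimum of $P$ is attained at the positive number
\[
\frac{4(3n-8)q}{9n}\le\frac{(3n-8)(3n-2)}{9(n-1)^2}<1.
\]
The remaining claims follow from $P(0)=q(q-4/n)$ and $P(1)=(q-3/4)^2$, since $q=3/4$ exactly when $\ell=(n-1)/2$.
\end{proof}

\begin{Lemma}\label{L:branch}
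Let $0<a<1$ and $P(a)\ge0$. If $\ell<(n-1)/2$ and $a\ge a_+$, then $b<1/2$. In all other cases $b>1/2$ and $L_0\ge1/4$.
\end{Lemma}

\begin{proof}
By \eqref{E:L0}, $b$ is continuous in $a$, exceeds $\ell/(n-1)$, and tends to $\ell/(n-1)$ as $a\to1$. So $b>1/2$ whenever $\ell\ge(n-1)/2$.

Let $\ell<(n-1)/2$. As noted after \eqref{E:BF}, $b\neq1/2$ when $P(a)\ge0$. Hence $b-1/2$ has constant sign on each of $(0,a_-]$ and $[a_+,1)$. On the second interval the sign is negative, by the limit $a\to1$. If the first interval is not empty, then $P(0)>0$. So $\mu>0$ at $a=0$, and $b>1$ there by \eqref{E:W0}. The sign on $(0,a_-]$ is therefore positive.

Finally, suppose $b>1/2$, that is, $L_0>(n-3)/(2n)$. This gives $L_0\ge1/4$ for $n\ge6$. For $n=4$, and for $n=5$ with $\ell\ge3$, use $L_0>(\ell-1)/n$. For $n=5$ and $\ell=2$ we have $a_+=1$ and $nq=15/4<4$. Then $P<0$ on $(0,1)$, so this case does not occur.
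\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
If $P(a)<0$, then $N_\ell=\infty$ by Proposition \ref{P:throat}. Otherwise \eqref{E:BF} holds and Lemma \ref{L:branch} applies. If $\ell<(n-1)/2$ and $a\ge a_+$, then $N_\ell=1$ by Propositions \ref{P:atleast} and \ref{P:atmost}. In all other cases $N_\ell=0$ by Proposition \ref{P:zero}. Lemma \ref{L:roots} turns these alternatives into the stated ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sub}]
Part (iii) is Proposition \ref{P:throat}, and (v) is contained in Proposition \ref{P:Nariai}. Part (iv) follows from Lemma \ref{L:branch} and Propositions \ref{P:atleast} and \ref{P:atmost}.

For (i) and (ii), first let $a>0$. In the cases (iii) and (iv), $N_\ell\ge1$ for small $\eps$. In all other cases, Lemma \ref{L:branch} and Proposition \ref{P:zero} give $N_\ell=0$ for every charge. Thus $N_\ell\ge1$ for some charge if and only if $\ell\le n/2$ and $a_-<a<a^*$.

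Now let $a\le0$. By Propositions \ref{P:right} and \ref{P:Nariai}, $N_\ell\ge1$ for some charge if and only if $\mu<0$. Since $q+a>0$, this is equivalent to $q+2a<4j$, that is, to
\[
a>\frac{nq-4}{2(n-2)}.
\]
This is impossible if $nq\ge4$. That includes all $\ell>n/2$, for which $P(0)>0$. If $nq<4$, then $a_-<0$, and the two ranges of $a$ join to form $(a_*,a^*)$. The interval contains $(\max\{a_-,0\},a_+)$, which is not empty by Lemma \ref{L:roots}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $n\ge5$ and $\ell=2$. Then $\ell\le(n-1)/2$. Also $nq<4$, since this is equivalent to $n^2-5n+2>0$. So $a_-<0$, and Theorem \ref{T:ext} gives $N_2\ge1$ for every $a\in(0,1)$.

Let $n=4$. Only $\ell=2=n/2$ can be unstable. Here $q=10/9$ and $nq>4$, so
\[
a_*=a_-=\frac{40-4\sqrt{10}}{81},\qquad a^*=a_+=\frac{40+4\sqrt{10}}{81}.
\]
Since $81a=81-18\Lambda r_+^2$, the condition $a_-<a<a_+$ is \eqref{E:six}. The claims follow from Theorems \ref{T:KI}, \ref{T:ext} and \ref{T:sub}.
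\end{proof}

We close this section with some comparisons, none of which is used in the proofs. The parameter in \cite{DS} is $r_+/r_c$. On the extremal family it decreases from $1$ to $0$ as $a$ increases from $0$ to $1$, because $F(x_e)=0$. The window \eqref{E:six} corresponds approximately to $0.42<r_+/r_c<0.65$. Thus in six dimensions the Durkee--Reall criterion is necessary as well as sufficient, contrary to the expectation in \cite{DS}. In even dimensions $D\ge8$ it is not necessary. For $a$ close to $1$, no multipole violates the BF bound, yet $N_\ell=1$ for each $2\le\ell<n/2$.

Our formulas agree with the values computed in \cite{DS}. For $4\le n\le9$, the multipoles found there to violate the BF bound are exactly those with $2\le\ell\le n/2$. For $n=5$ and $\ell=2$ we have $a_*=-1/24$, where $j=1/6$, whereas $j=1/5$ at $a=0$. So as $r_+/r_c\to1$, our threshold corresponds to a fraction $\sqrt{5/6}=0.91287\ldots$ of the extremal charge. The value reported in \cite[\S4.2]{DS} is $0.9128$.

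\section{Future Directions}\label{S:future}

Our results concern exponentially growing modes only. Mode stability does not by itself give decay, and at an extremal horizon some derivatives are expected to grow polynomially in any case. It would be interesting to prove decay for the mode stable subextremal black holes, and nonlinear instability for the unstable ones.

A second question is what the instability leads to. Theorem \ref{T:sub}(iii) shows that $N_\ell$ jumps infinitely often as $\eps\to0$ inside the BF window. One expects a branch of static, nonspherical black holes to bifurcate at each jump, as the large $D$ analysis of \cite{Tanabe} suggests for the onset of the instability. The values of $\eps$ at which the jumps occur do not seem to have a closed form. For given $n$, $\ell$ and $a$, they could be enclosed by validated numerics as in \cite{BJ}, using the explicit window of Proposition \ref{P:right}.

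\begin{thebibliography}{99}

\bibitem{BCJ} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan and A. Sukhtayev, Instability of pulses in gradient reaction-diffusion systems: a symplectic approach, \emph{Phil. Trans. R. Soc. A} 376 (2018), 20170187.

\bibitem{BJ} M. Beck and J. Jaquette, Validated spectral stability via conjugate points, arXiv:2105.06895.

\bibitem{CLM} V. Cardoso, M. Lemos and M. Marques, Instability of Reissner--Nordstr\"om black holes in de Sitter backgrounds, \emph{Phys. Rev. D} 80 (2009), 127502.

\bibitem{DS} O. J. C. Dias and J. E. Santos, The origin of the Reissner--Nordstr\"om de Sitter instability, arXiv:2005.03673.

\bibitem{DR} M. Durkee and H. S. Reall, Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes, \emph{Phys. Rev. D} 83 (2011), 104044.

\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

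\bibitem{HI} S. Hollands and A. Ishibashi, Instabilities of extremal rotating black holes in higher dimensions, \emph{Comm. Math. Phys.} 339 (2015), 949--1002.

\bibitem{IK} A. Ishibashi and H. Kodama, Perturbations and stability of static black holes in higher dimensions, arXiv:1103.6148.

\bibitem{KastorTraschen} D. Kastor and J. Traschen, Cosmological multi-black-hole solutions, \emph{Phys. Rev. D} 47 (1993), 5370--5375.

\bibitem{KT} M. Kimura and T. Tanaka, Stability analysis of black holes by the $S$-deformation method for coupled systems, arXiv:1809.00795.

\bibitem{KI} H. Kodama and A. Ishibashi, Master equations for perturbations of generalised static black holes with charge in higher dimensions, \emph{Prog. Theor. Phys.} 111 (2004), 29--73; arXiv:hep-th/0308128.

\bibitem{KZ08} R. A. Konoplya and A. Zhidenko, Stability of higher dimensional Reissner--Nordstr\"om--anti-de Sitter black holes, arXiv:0809.2048.

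\bibitem{KZ09} R. A. Konoplya and A. Zhidenko, Instability of higher dimensional charged black holes in the de Sitter world, \emph{Phys. Rev. Lett.} 103 (2009), 161101.

\bibitem{KZ14} R. A. Konoplya and A. Zhidenko, Instability of $D$-dimensional extremally charged Reissner--Nordstr\"om(--de Sitter) black holes: extrapolation to arbitrary $D$, \emph{Phys. Rev. D} 89 (2014), 024011.

\bibitem{Tanabe} K. Tanabe, Instability of the de Sitter Reissner--Nordstr\"om black hole in the $1/D$ expansion, \emph{Class. Quantum Grav.} 33 (2016), 125016.

\end{thebibliography}

\end{document}
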